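\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mdim}{\M_{\mathrm{dim}}}
\newcommand{\ERM}{\widehat{s}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\perte}[1]{\ell(s,#1)}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\delc}{\overline{\delta}}
\newcommand{\betabar}{\overline{\beta}}
\newcommand{\Cs}{C_{\star}}

\begin{document}
\title{A short proof that dimensionality-based penalties are suboptimal
in heteroscedastic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
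\maketitle

\section{Introduction} \label{sec.intro}

A penalization procedure selects a model by adding a measure of its size to
its empirical risk and minimizing the result. The usual measure of size is
the dimension, as in Mallows' $C_p$ \cite{Mal}. When the noise level is
constant, this choice is asymptotically optimal \cite{Li,BM}. When it varies,
optimality can be recovered by cross-validation \cite{And} or by resampling
penalties \cite{ArlVF,ArlRP}, at a higher computational cost.

Arlot \cite[Theorem~2]{Arl} proved that no function of the dimension can
replace these methods. For selecting among regressograms with two bin sizes,
every such penalty loses a constant factor against the oracle, even if it is
built with full knowledge of the distribution. His proof, the only one we know
of, imports four probabilistic results from \cite{ArlVF,ArlRP,AM}. It then
shows, by a second-order analysis of the risk, that every nearly optimal model
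is close to one explicit model, and finally that no model in this neighbourhood
can be selected.

\medskip

The goal of this paper is to give a short and self-contained proof. It rests on
one observation. To first order, the excess loss of a model is its bias plus a
variance term, and its centered empirical risk is its bias minus the same term.
So \emph{their sum is twice the bias}. Hence, among models of a given dimension,
the one with the smallest empirical risk is no better than the one with the
smallest bias. The latter is chosen without looking at the noise, and Jensen's
inequality shows that it is suboptimal. There is no need to locate the nearly
optimal models beyond their order of magnitude. The probabilistic part is also
reduced: it uses only Chernoff's bound for a binomial variable and a moment
inequality that we prove in three lines.

Several ingredients are borrowed. The reduction to models of equal dimension,
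the expansion of the bias and the decomposition of the two risks are those of
\cite{Arl}, and conditioning on the bins comes from \cite{ArlVF,ArlRP}. That the
same variance term appears in both risks underlies the slope heuristics
\cite{BM,AM}; Saumard \cite{Sau} proves it for more general models by empirical
process methods. Arlot and Celisse \cite[Lemma~1]{AC} use it, in expectation, to
explain why least squares overfit in noisy regions. Controlling many models
through high moments, in the manner of Whittle \cite{Whi}, is the method of Li
\cite{Li} and Andrews \cite{And}. What we have not found in earlier work is the
comparison with the model of smallest bias, and the explicit constant it gives.

\medskip

Section~\ref{sec.frame} sets up the framework. Section~\ref{sec.dim} states the
result (Theorem~\ref{th.main}), which also allows unbounded noise. It then
discusses two conditions that the proof in \cite{Arl} uses but its statement
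omits: a bound on the noise level and, for a general regression function, a
condition on its slope. Proposition~\ref{pro.limits} shows that the constants
must take both into account. Section~\ref{sec.concl} concludes, and
Section~\ref{sec.proofs} contains the proofs.

\section{Framework} \label{sec.frame}

\subsection{Least-squares regression}

The observations $(X_i,Y_i)_{1\le i\le n}$ are independent copies of a pair
$(X,Y)$ with distribution $P$, where $X$ is uniform on $[0,1)$ and
\[
Y=s(X)+\sigma(X)\varepsilon ,\qquad
\E[\varepsilon\mid X]=0 ,\qquad \E[\varepsilon^2\mid X]=1 .
\]
Let $P_n$ be the empirical distribution, and let $\gamma(t)$ be the function
$(x,y)\mapsto(t(x)-y)^2$. The excess loss of a predictor $t$ is
\[
\perte{t}:=P\gamma(t)-P\gamma(s)=\int_0^1(t-s)^2 .
\]
Given a model $S_m$, we write $s_m$ for the $L^2$ projection of $s$ onto $S_m$,
and $\ERM_m$ for a minimizer of $P_n\gamma$ over $S_m$.

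\subsection{Histogram models and penalization}

Let $I_1=[0,1/2)$, $I_2=[1/2,1)$ and $M_n=\lfloor n/(\ln n)^2\rfloor$.
As in \cite{Arl}, the collection of models is indexed by
\[
\M_n:=\{(D_1,D_2)\in\mathbb{N}^2 : 1\le D_1,D_2\le M_n/2\}\cup\{1\} .
\]
For $m=(D_1,D_2)$, each $I_j$ is cut into $D_j$ bins of equal length. The model
$S_m$ consists of the functions that are constant on each bin, and its dimension
is $D_m=D_1+D_2$. The model $S_1$ consists of the constant functions and has
dimension one.

A dimensionality-based penalty is a real function $F$ of the dimension, which
may depend on the data and on $P$. It selects some
\[
\mh_F\in\operatorname*{argmin}_{m\in\M_n}\{P_n\gamma(\ERM_m)+F(D_m)\} .
\]
Models of equal dimension receive the same penalty. Therefore $\mh_F$ belongs to
\[
\Mdim:=\{m\in\M_n : P_n\gamma(\ERM_m)\le P_n\gamma(\ERM_{m'})
\text{ for all } m'\in\M_n \text{ with } D_{m'}=D_m\} .
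\]

\section{Dimensionality-based model selection} \label{sec.dim}

\subsection{Suboptimality}

For $j=1,2$, the slope and the noise on $I_j$ are measured by
\[
\alpha_j:=\frac1{48}\int_{I_j}(s')^2
\qquad\text{and}\qquad
\beta_j:=2\int_{I_j}\sigma^2 .
\]
In the notation of \cite{Arl}, $\beta_1=2\sigma_a^2$ and $\beta_2=2\sigma_b^2$.
We also set
\[
\alpha:=\bigl(\alpha_1^{1/3}+\alpha_2^{1/3}\bigr)^3 ,\qquad
w_j:=(\alpha_j/\alpha)^{1/3} ,\qquad
\betabar:=w_1\beta_1+w_2\beta_2 ,
\]
so that $w_1+w_2=1$.

\begin{theorem} \label{th.main}
Assume that $s\in C^2([0,1])$, that $\alpha_1,\alpha_2,\beta_1,\beta_2>0$ with
$\beta_1\ne\beta_2$, and that $\E\abs{Y-s(X)}^{64}\le A^{64}$ for some finite $A$.
Then
\[
\Cs:=\frac{(w_1\beta_1+w_2\beta_2)^{2/3}}{w_1\beta_1^{2/3}+w_2\beta_2^{2/3}}>1 .
\]
For every $C_1\in(1,\Cs)$, there is a constant $K_1$ such that, with probability
at least $1-K_1n^{-2}$,
\begin{equation} \label{eq.main}
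\forall\,\mh\in\Mdim ,\qquad
\perte{\ERM_{\mh}}\ge C_1\inf_{m\in\M_n}\perte{\ERM_m} .
\end{equation}
In particular, this inequality holds simultaneously for every $F$ and every
$\mh_F$. The constant $K_1$ depends only on $C_1$, $A$, $\alpha_1$, $\alpha_2$,
$\beta_1$, $\beta_2$, $\norm{s'}_\infty$ and $\norm{s''}_\infty$.
\end{theorem}

Theorem~\ref{th.main} is proved in Section~\ref{sec.proof.main}.

\begin{remark}
\begin{enumerate}
\item Theorem~2 of \cite{Arl} is stated for $s(x)=x$ and
$\norm{\varepsilon}_\infty\le E$. In that case $\alpha_1=\alpha_2=1/96$, and for
bounded $\sigma$ one can take $A=E\norm{\sigma}_\infty$. Moreover,
\[
\Cs=\frac{2^{1/3}(1+r)^{2/3}}{1+r^{2/3}}
\qquad\text{with}\quad r=\sigma_a^2/\sigma_b^2 .
\]
Thus $C_1=(1+\Cs)/2$ depends only on $r$, as asserted in \cite{Arl}.
\item Experiment X1--005 of \cite{Arl} has $s(x)=x$, $r=400$ and Gaussian noise,
so Theorem~\ref{th.main} applies to it, with $\Cs\approx1.239$. For this value of
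$r$, the constant given by the proof in \cite{Arl} is below $1.002$. We do not
claim that $\Cs$ or the exponent $64$ is optimal.
\end{enumerate}
\end{remark}

\subsection{Role of the assumptions}

The statement in \cite{Arl} bounds $\varepsilon$ but not $\sigma$, whereas its
proof applies inequalities that require $Y$ to be bounded. Our moment condition
is weaker than that requirement. Part~(i) below shows that it cannot simply be
removed.

The proof in \cite{Arl} is also written for a general $s\in C^2$, and it then
divides by $\alpha_1$ and $\alpha_2$, so it needs them to be positive, as ours
does. Part~(ii) shows that in this generality $C_1$ has to depend on
$\alpha_1/\alpha_2$ as well as on $\beta_1/\beta_2$.

\begin{proposition} \label{pro.limits}
\begin{enumerate}
\item[(i)] Let $s(x)=x$ and $\sigma(x)=x^{-2/5}$, and let $\varepsilon$ be
uniform on $\{-1,1\}$ and independent of $X$. For large $n$, with probability at
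least $n^{-7/4}/2$, the oracle model is $\mh_F$ for some $F$, and
\eqref{eq.main} fails for every $C_1>1$. The same is true for a bounded noise
level, depending on $n$, with the same $\beta_1$ and $\beta_2$. Hence $K_1$
cannot be chosen independently of $A$.
\item[(ii)] Under the assumptions of Theorem~\ref{th.main}, let
$\beta_1>\beta_2$ and $F(D)=2\beta_1D/n$. With probability $1-O(n^{-2})$,
\[
\perte{\ERM_{\mh_F}}\le
\left(\frac{w_1\beta_1^{2/3}+w_2(2\beta_1-\beta_2)^{2/3}}
{w_1\beta_1^{2/3}+w_2\beta_2^{2/3}}+o(1)\right)
\inf_{m\in\M_n}\perte{\ERM_m} .
\]
The fraction tends to $1$ as $\alpha_2/\alpha_1\to0$ with $\beta_1,\beta_2$ fixed.
\end{enumerate}
\end{proposition}

Proposition~\ref{pro.limits} is proved in Section~\ref{sec.proof.limits}. It is
not used in the proof of Theorem~\ref{th.main}.

\section{Conclusion} \label{sec.concl}

The constant $\Cs$ compares two ways of sharing bins between $I_1$ and $I_2$. The
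oracle gives $I_j$ a number of bins proportional to $(\alpha_j/\beta_j)^{1/3}$.
The model of smallest bias gives it a number proportional to $\alpha_j^{1/3}$,
whatever the noise, and at best loses the factor $\Cs$. A dimensionality-based
penalty leaves this sharing to the empirical risk, which to first order does no
better than ignoring the noise.

\section{Proofs} \label{sec.proofs}

\subsection{Notation}

The constants in $O(\cdot)$ depend only on $A$, the $\alpha_j$, the $\beta_j$,
$\norm{s'}_\infty$ and $\norm{s''}_\infty$. We write $u\asymp v$ when $u=O(v)$
and $v=O(u)$. We may assume that $n\ge n_0$, for a threshold $n_0$ depending on
these parameters and on $C_1$, since taking $K_1\ge n_0^2$ makes the theorem
trivial for smaller $n$. Set $\eta:=(\ln n)^{-1/4}$ and, for $m\in\M_n$,
\[
L(m):=\perte{\ERM_m} ,\qquad
R(m):=P_n\gamma(\ERM_m)-P_n\gamma(s) ,\qquad
b(m):=\perte{s_m} .
\]
For $m=(D_1,D_2)$, set
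\[
B(m):=\frac{\alpha_1}{D_1^2}+\frac{\alpha_2}{D_2^2} ,\qquad
V(m):=\frac{\beta_1D_1+\beta_2D_2}{n} ,\qquad
\rho(m):=b(m)+V(m) .
\]

\subsection{Probabilistic tools}

Chernoff's bound \cite[Corollary~4.6]{MU} states that if $N$ is binomial with
mean $\mu$ and $0<\theta<1$, then
\begin{equation} \label{eq.chernoff}
\Prob(\abs{N-\mu}\ge\theta\mu)\le2\exp(-\theta^2\mu/3) .
\end{equation}
The second tool is a classical weak form of the Marcinkiewicz--Zygmund
inequality. Here $\norm{U}_q=(\E\abs{U}^q)^{1/q}$.

\begin{lemma} \label{le.mom}
Let $q\ge2$ be even, and let $U_1,\dots,U_k$ be independent and centered, with
$\norm{U_i}_q\le u$. Then $\norm{U_1+\dots+U_k}_q\le(q/2)\sqrt{k}\,u$.
\end{lemma}

\begin{proof}
Expand $\E(\sum_iU_i)^q$. A term vanishes if some index occurs in it exactly
once. The other terms involve at most $q/2$ distinct indices, so there are at most
$k^{q/2}(q/2)^q$ of them. Each is at most $u^q$ by H\"older's inequality.
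\end{proof}

\subsection{Proof of Theorem~\ref{th.main}} \label{sec.proof.main}

Claim~\ref{cl.bias} computes the bias, and Claim~\ref{cl.conc} shows that $L$ and
$R$ are close to $b+V$ and $b-V$. The theorem then follows by comparing two
models of equal dimension.

\begin{claim} \label{cl.bias}
For every $m=(D_1,D_2)$, we have $b(m)=B(m)+O(D_1^{-3}+D_2^{-3})$ and
$b(m)\asymp B(m)$.
\end{claim}

\begin{proof}
Write $b(m)=b_1(D_1)+b_2(D_2)$, where $b_j(d)$ is the contribution of $I_j$ when
it is cut into $d$ bins of length $h=1/(2d)$. By the mean value and intermediate
value theorems, the closure of each bin $\lambda$ contains a point $z_\lambda$
such that
\[
\int_\lambda(s-s_m)^2
=\frac1{2h}\iint_{\lambda^2}(s(x)-s(y))^2\,dx\,dy
=\frac{s'(z_\lambda)^2}{2h}\iint_{\lambda^2}(x-y)^2\,dx\,dy
=\frac{h^3}{12}\,s'(z_\lambda)^2 .
\]
So $d^2b_j(d)$ is a Riemann sum of the Lipschitz function $(s')^2/48$ on $I_j$,
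and equals $\alpha_j+O(1/d)$. It remains to bound $b_j$ from below. Choose an
integer $k=O(1)$ such that $d^2b_j(d)\ge\alpha_j/2$ for $d\ge k$. Refining a
partition cannot increase the bias, so
$b_j(d)\ge b_j(kd)\ge\alpha_j/(2k^2d^2)$ for every $d\ge1$.
\end{proof}

\begin{claim} \label{cl.conc}
On an event $\Omega$ of probability $1-O(n^{-2})$, every $m=(D_1,D_2)\in\M_n$
satisfies
\[
L(m)=b(m)+V(m)+O(\eta\rho(m))
\quad\text{and}\quad
R(m)=b(m)-V(m)+O(\eta\rho(m)) .
\]
\end{claim}

\begin{proof}
There are at most $n^2$ models, so it suffices to treat a fixed $m$ with failure
probability $O(n^{-4})$. We drop $m$ from $b$, $V$ and $\rho$.

Let $N_\lambda$ be the number of $X_i$ in the bin $\lambda$. Its mean is
$n\abs{\lambda}\ge(\ln n)^2$. By \eqref{eq.chernoff} and a union bound, the event
\[
G:=\bigl\{\,\bigl|N_\lambda-n\abs{\lambda}\bigr|\le\eta\,n\abs{\lambda}
\text{ for every bin }\lambda\,\bigr\}
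\]
has probability $1-O(n^{-4})$. On $G$ no bin is empty, and we define
\[
Z_i:=Y_i-s_m(X_i) ,\qquad
T_\lambda:=\frac1{N_\lambda}\Bigl(\sum_{i:X_i\in\lambda}Z_i\Bigr)^2 ,\qquad
W:=\frac1n\sum_\lambda T_\lambda ,
\]
together with $\delc:=(P_n-P)(\gamma(s_m)-\gamma(s))$. The value of $\ERM_m-s_m$
on a bin is the average of the $Z_i$ in that bin. Hence, by Pythagoras' theorem,
on $G$,
\begin{equation} \label{eq.dec}
L(m)=b+\sum_\lambda\frac{\abs{\lambda}}{N_\lambda}T_\lambda=b+(1+O(\eta))W
\qquad\text{and}\qquad
R(m)=b-W+\delc .
\end{equation}

\emph{Moments of $W$.} Condition on the bin that contains each $X_i$, for a
configuration in $G$. The $Z_i$ are then independent and centered. For
$X_i\in\lambda$, their variance is
$v_\lambda=\abs{\lambda}^{-1}\int_\lambda(\sigma^2+(s-s_m)^2)$, and their $64$th
moment is at most $(A+\norm{s'}_\infty)^{64}/\abs{\lambda}=O(n)$. So the
$T_\lambda$ are independent with means $v_\lambda$, and Lemma~\ref{le.mom} with
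$q=64$ gives $\norm{T_\lambda}_{32}=O(n^{1/32})$. The conditional mean of $W$ is
\[
\overline{W}:=\frac1n\sum_\lambda v_\lambda
=V+\sum_\lambda\frac1{n\abs{\lambda}}\int_\lambda(s-s_m)^2=V+O(\eta b) .
\]
Applying Lemma~\ref{le.mom} to the $T_\lambda-v_\lambda$ gives, still
conditionally,
\[
\norm{W-\overline{W}}_{32}=O\bigl(n^{1/32}\sqrt{D_m}/n\bigr)
=O\bigl(n^{1/32}\sqrt{\rho/n}\bigr) .
\]

\emph{Moments of $\delc$.} By Claim~\ref{cl.bias},
$\norm{s-s_m}_\infty\le\norm{s'}_\infty/\min_jD_j=O(\sqrt b)$. Therefore
\[
(Y-s_m(X))^2-(Y-s(X))^2=(s-s_m)(X)\,\bigl(2Y-s(X)-s_m(X)\bigr)
\]
has $L^{32}$ norm $O(\sqrt b)$. Lemma~\ref{le.mom}, now without conditioning,
gives $\norm{\delc}_{32}=O(\sqrt{\rho/n})$.

\emph{Deviations.} Since $D_1^{-2}+D_1/n\ge n^{-2/3}$, Claim~\ref{cl.bias} shows
that $1/(n\rho)=O(n^{-1/3})$. By Markov's inequality, each of the events
$G\cap\{\abs{W-\overline{W}}>\eta\rho\}$ and $\{\abs{\delc}>\eta\rho\}$ has
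probability
\[
O\bigl(n\,\eta^{-32}(n\rho)^{-16}\bigr)=O\bigl((\ln n)^8n^{-13/3}\bigr)=O(n^{-4}) .
\]
On $G$ and outside these two events, $W=V+O(\eta\rho)$ and $\delc=O(\eta\rho)$.
The claim follows from \eqref{eq.dec}.
\end{proof}

We now prove the theorem. The inequality $\Cs>1$ is the strict concavity of
$x\mapsto x^{2/3}$. For the rest we work on $\Omega$, and we set
$\tau:=\eta\,n^{-2/3}$. By Claims~\ref{cl.bias} and~\ref{cl.conc}, whenever
$D_1\asymp D_2\asymp n^{1/3}$, the model $m=(D_1,D_2)$ belongs to $\M_n$ and
\begin{equation} \label{eq.LR}
L(m)=B(m)+V(m)+O(\tau) ,\qquad R(m)=B(m)-V(m)+O(\tau) .
\end{equation}
We also use that, for $a,c>0$ and $\kappa:=3\cdot2^{-2/3}$,
\begin{equation} \label{eq.min}
\min_{x>0}\Bigl\{\frac a{x^2}+\frac{cx}n\Bigr\}=\kappa\,a^{1/3}c^{2/3}n^{-2/3} ,
\qquad\text{attained at } x=(2an/c)^{1/3} .
\end{equation}

\medskip\noindent
\emph{Step 1: the oracle.} Taking $D_j=\lceil(2\alpha_jn/\beta_j)^{1/3}\rceil$ in
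\eqref{eq.LR} gives
\begin{equation} \label{eq.oracle}
\inf_{m\in\M_n}L(m)\le
\kappa\,\alpha^{1/3}\bigl(w_1\beta_1^{2/3}+w_2\beta_2^{2/3}\bigr)n^{-2/3}+O(\tau) .
\end{equation}

\medskip\noindent
\emph{Step 2: orders of magnitude.} Let $\mh\in\Mdim$. We may assume that
$L(\mh)\le\Cs\inf_mL(m)$, since otherwise there is nothing to prove. Then
$L(\mh)=O(n^{-2/3})$. This excludes $\mh=1$, because $L(1)\ge b((1,1))\asymp1$.
So $\mh=(D_1,D_2)$, and the two claims give
$B(\mh)+V(\mh)\asymp L(\mh)=O(n^{-2/3})$. Hence $D_1\asymp D_2\asymp n^{1/3}$.

\medskip\noindent
\emph{Step 3: comparison with the model of smallest bias.} Let $D=D_1+D_2$. By
convexity of $x\mapsto x^{-2}$,
\[
B(\mh)=\alpha\sum_{j=1}^2w_j\,(D_j/w_j)^{-2}\ge\frac{\alpha}{D^2} .
\]
The model $m^\circ:=(\lfloor w_1D\rfloor,\lceil w_2D\rceil)$ attains this bound up
to rounding. It also has dimension $D$, and both its coordinates are of order
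$n^{1/3}$. Since $\mh\in\Mdim$, \eqref{eq.LR} gives
\[
R(\mh)\le R(m^\circ)=\frac{\alpha}{D^2}-\frac{\betabar D}{n}+O(\tau) .
\]
Adding the two identities \eqref{eq.LR} at $\mh$, and then using \eqref{eq.min},
we obtain
\[
L(\mh)=2B(\mh)-R(\mh)+O(\tau)
\ge\frac{\alpha}{D^2}+\frac{\betabar D}{n}-O(\tau)
\ge\kappa\,\alpha^{1/3}\,\betabar^{\,2/3}n^{-2/3}-O(\tau) .
\]
Together with \eqref{eq.oracle}, this shows that
$L(\mh)\ge(\Cs-O(\eta))\inf_mL(m)$, which implies \eqref{eq.main} for
$n\ge n_0$. \qed

\subsection{Proof of Proposition~\ref{pro.limits}} \label{sec.proof.limits}

(i) Here $\beta_1=10\cdot2^{-1/5}$ and $\beta_2=10-\beta_1$ are positive and
distinct. Let $H_i$ be the event on which
\begin{itemize}
\item $X_i\le n^{-11/4}$,
\item $\sum_{k\ne i}\abs{Y_k}\le n\ln n$,
\item for each integer $1\le d\le M_n/2$, at most $0.55\,n/d$ of the $X_k$ with
$k\ne i$ lie in $[0,1/(2d))$.
\end{itemize}
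The last two conditions are independent of the first. They hold with probability
$1-o(1)$, by Markov's inequality and \eqref{eq.chernoff}. On $H_i$ we have
$\abs{Y_i}\ge n^{11/10}-1$. So for large $n$ the $H_i$ are disjoint, and their
union has probability $(1-o(1))\,n^{-7/4}$.

On $H_i$, the observation $Y_i$ dominates the sum of all the others, and
$\abs{Y_i}/n\to\infty$. Hence $L(1)=(1+o(1))\,Y_i^2/n^2$. For $m=(d,D_2)$, the
first bin contains $X_i$ and at most $0.6\,n/d$ points in all. This bin alone
gives, uniformly in $m$,
\[
L(m)\ge(1-o(1))\,\frac1{2d}\Bigl(\frac{d\,Y_i}{0.6\,n}\Bigr)^2
\ge(1-o(1))\,\frac{Y_i^2}{0.72\,n^2} .
\]
So the constant model is the oracle, and its loss is positive. It is the only
model of dimension one, so $F(D)=KD$ selects it for $K$ large enough.

Finally, replace $\sigma^2$ on $[0,n^{-11/4}]$ by its average over that interval.
The new noise level is bounded and has the same $\beta_1$ and $\beta_2$. It is
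still at least $n^{11/10}$ on that interval, and $\E\abs{Y}\le1+\sqrt5$ still
holds, so the argument is unchanged.

\medskip

(ii) We work on $\Omega$. Let $Q(m):=R(m)+2\beta_1D_m/n$, which $\mh_F$ minimizes.
By Claim~\ref{cl.conc}, for $m=(D_1,D_2)$,
\[
Q(m)=b(m)+\frac{\beta_1D_1+(2\beta_1-\beta_2)D_2}{n}+O(\eta\rho(m))
\ge(1-O(\eta))\,L(m) .
\]
The computation of Step~1, with $2\beta_1-\beta_2$ in place of $\beta_2$, gives
\[
Q(\mh_F)\le\kappa\,\alpha^{1/3}
\bigl(w_1\beta_1^{2/3}+w_2(2\beta_1-\beta_2)^{2/3}\bigr)n^{-2/3}+O(\tau) .
\]
As $Q(1)\ge R((1,1))\asymp1$, we have $\mh_F\ne1$, so the same upper bound holds
for $L(\mh_F)$. The oracle has loss $O(n^{-2/3})$, so it satisfies \eqref{eq.LR}
by the argument of Step~2. By \eqref{eq.min}, inequality \eqref{eq.oracle} is
therefore an equality up to $O(\tau)$. Dividing the two estimates gives the
result. \qed

\end{document}
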